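\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Tan's extension of the Rouquier block formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C08; Secondary: 17B37}

\begin{abstract}
Tan showed that the Littlewood-Richardson formula for the decomposition
numbers of Rouquier blocks persists for partitions with an arbitrary $e$-core
and a `locally small' $e$-quotient, both in the Fock space and for $q$-Schur
algebras in suitable positive characteristic. We give a short proof of both
statements. The main observation is that the vector defined by the formula is
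killed by the ribbon-removing operators, and that its degree in $v$ then
forces it to be a canonical basis element. All $e$-cores are treated at once,
and the case of Rouquier blocks is not assumed.
\end{abstract}
\maketitle

\section{Introduction}

Rouquier blocks are among the few blocks of large weight whose decomposition
numbers are known in closed form. Leclerc and Miyachi \cite{LM} and Chuang and
Tan \cite{CT} expressed the corresponding canonical basis elements $G(\mu)$ of
the Fock space in terms of Littlewood-Richardson coefficients. At $v=1$ these
expressions give the decomposition numbers whenever the characteristic exceeds
the weight \cite{CT2,JLM}.

Tan \cite{Tan} proved that the same formula holds for every $\mu$ in a set
$\mathcal{P}^*_\kappa$ attached to an arbitrary $e$-core $\kappa$, and that
the characteristic need only exceed the size of each component of the
$e$-quotient of $\mu$. His proof builds $G(\mu)$ by applying divided powers of
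Chevalley generators, a method also found in \cite{CT,JLM} and, at higher
level, in \cite{Lyle}. It requires the following:
\begin{itemize}
\item the action of a product of $e$ divided powers, with all its powers of
$v$, and an identity for Littlewood-Richardson coefficients, taken or adapted
from \cite[Lemma 3.1, Proposition 4.1]{CT};
\item one induction for a special class of cores, and a second one, by
interchanging runners, for the other cores;
\item two auxiliary partial orders which control the Jantzen sum formula.
These, the Varagnolo-Vasserot theorem and the positivity of the
$v$-decomposition numbers all enter the computation of $G(\mu)$ itself.
\end{itemize}

We obtain $G(\mu)$ with none of these. An element of the basic representation
lying in a block of weight $w$, whose coefficients are polynomials in $v$ of
degree at most $w$, is determined by its constant term (Lemma
\ref{L:criterion}). The vector $H(\mu)$ given by the formula visibly has
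degree at most $w$. When the first component of the $e$-quotient is empty, an
identity between power sums shows that $H(\mu)$ lies in the basic
representation, and an extra empty runner reduces the general case to this
one. Apart from standard facts already recalled in \cite{Tan}, we quote the
Kashiwara-Miwa-Stern description of the basic representation and the
James-Mathas theorem on empty runners. Both are general statements about all
blocks.

For $q$-Schur algebras we keep Tan's plan of combining the sum formula with
induction of projective modules. However, the dominance order replaces the
auxiliary orders, and we add a single rim hook at a time, at $v=1$, so that no
divided powers occur.

The expression for $H(\mu)$ as a product of symmetric functions is due to
Leclerc and Miyachi \cite[\S5]{LM}, in whose paper the ribbon operators also
appear. Inserting an empty runner to make a partition regular is a familiar
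device; see, for example, \cite[\S2]{ST}. We know of no earlier derivation of
the formula from the degree bound.

Section 2 lists the results that we quote. Section 3 introduces $H(\mu)$ and
states the theorem, whose two parts are proved in sections 4 and 5.

\section{Preliminaries}

Throughout, $e\geq2$ is an integer.

\subsection{Partitions}
We write $\mathcal{P}$ for the set of partitions, $\trianglelefteq$ for the
dominance order, $\lambda'$ for the conjugate of $\lambda$, and
$c^\lambda_{\alpha\beta}$ for Littlewood-Richardson coefficients.

The \emph{beads} of $\lambda$ are the integers $\lambda_r-r$ $(r\geq1)$, and
the other integers are its \emph{gaps}. The \emph{runners} of the abacus are
the residue classes modulo $e$, and position $p$ lies in \emph{row}
$\lfloor p/e\rfloor$. Removing a rim $e$-hook amounts to moving a bead $b$ to
a gap $b-e$; the leg length is the number of beads strictly between the two.
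The $e$-core is what remains when no such move is possible, and the $e$-weight
is the number of moves made.

Given an $e$-core $\kappa$, let $x_0<x_1<\dots<x_{e-1}$ be the least gaps of
$\kappa$ on the $e$ runners. \emph{By runner $j$ we mean the runner containing
$x_j$}; in general this is not the numbering from left to right. If $\lambda$
has $e$-core $\kappa$, its beads on runner $j$ are $x_j+(\lambda^j_r-r)e$
$(r\geq1)$ for a partition $\lambda^j$, and
$(\lambda^0,\dots,\lambda^{e-1})$ is its $e$-quotient. Hence a bead $b$ and a
gap $g$ of $\lambda$ on runner $j$ satisfy
\begin{equation}\label{E:range}
b\leq x_j+(|\lambda^j|-1)e,\qquad g\geq x_j-|\lambda^j|e.
\end{equation}
If moreover $g<b$, then $(b-g)/e$ is a hook length of $\lambda^j$.

\subsection{The Fock space representation}
Let $\mathcal{F}$ be the Fock space of $U_v(\widehat{\mathfrak{sl}}_e)$, with
$\mathbb{C}(v)$-basis $\mathcal{P}$, and let
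$G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$ be its canonical basis
\cite[\S4]{LT1}. We have $d_{\mu\mu}(v)=1$ and
$d_{\lambda\mu}(v)\in v\mathbb{Z}[v]$ for $\lambda\neq\mu$, and
$d_{\lambda\mu}(v)=0$ unless $\lambda\trianglelefteq\mu$ and the two
partitions have the same $e$-core and $e$-weight. The $G(\nu)$ with $\nu$
$e$-regular form a basis of the \emph{basic representation} $V$, the submodule
generated by $\emptyset$. Let $\nu\mapsto\nu^*$ be the Mullineux involution on
$e$-regular partitions.

\begin{thm}[{\cite[Corollary 7.7]{LLT1}}]\label{T:degree}
If $\nu$ is $e$-regular of $e$-weight $w$, then
$$G(\nu)=v^w(\nu^*)'+(\text{terms of lower degree in }v).$$
\end{thm}

We next recall the ribbon operators of \cite{LLT2,LT2}. A skew shape
$\lambda/\nu$ is a \emph{horizontal ribbon strip of weight $k$} precisely when
$\lambda$ and $\nu$ have the same $e$-core and the $\lambda^j/\nu^j$ are
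horizontal strips of total size $k$. There is then a distinguished way of
obtaining $\nu$ from $\lambda$ by removing $k$ rim $e$-hooks in succession,
and $\operatorname{spin}(\lambda/\nu)$ is the sum of their leg lengths. (It
will not matter to us which way is the distinguished one.) For $k\geq0$ put
$$U_k\lambda=\sum_\nu(-v)^{-\operatorname{spin}(\lambda/\nu)}\,\nu,$$
summed over the horizontal ribbon strips $\lambda/\nu$ of weight $k$.

\begin{thm}[\cite{KMS,LLT2}]\label{T:kernel}
$V=\{z\in\mathcal{F}\mid U_kz=0\text{ for all }k\geq1\}$.
\end{thm}

This restates the decomposition
$\mathcal{F}\cong V\otimes\mathbb{C}(v)[B_{-1},B_{-2},\dots]$ of \cite{KMS}.
There the Heisenberg generator $B_k$ $(k\geq1)$ acts as a nonzero multiple of
$\partial/\partial B_{-k}$, and
$\sum_{k\geq0}U_kt^k=\exp\sum_{k\geq1}B_kt^k/k$ by \cite{LLT2,LT2}.

\begin{thm}[{\cite[Theorem 4.5]{JM2}}]\label{T:runner}
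Let $\lambda$ and $\mu$ have the same $e$-core and $e$-weight, and suppose
that neither has a gap in any row $n<-R$. Insert at the left of both abacus
displays a new runner having beads exactly in these rows. Let $\lambda^+$ and
$\mu^+$ be the partitions so displayed, up to translation, on $e+1$ runners.
Then $d_{\lambda\mu}(v)=d_{\lambda^+\mu^+}(v)$, where the right side is
computed for $e+1$.
\end{thm}

\subsection{$q$-Schur algebras}
Let $\mathbb{F}$ be a field of characteristic $l$, and let
$q\in\mathbb{F}^\times$ have quantum characteristic $e$. Write
$d^l_{\lambda\mu}=[\Delta^\lambda:L^\mu]$ for the decomposition numbers of the
$q$-Schur algebras $\mathcal{S}_{\mathbb{F},q}(n,n)$. We label modules as in
\cite{Tan}; the labels in \cite{Mathas,MS} are the conjugates of ours. Put
$P^l(\mu)=\sum_\lambda d^l_{\lambda\mu}\lambda\in\mathbb{Z}\mathcal{P}$, the
class of the projective cover of $L^\mu$. For $r\in\mathbb{Z}/e\mathbb{Z}$,
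let $f_r\lambda\in\mathbb{Z}\mathcal{P}$ be the sum of the partitions obtained
from $\lambda$ by moving a bead $p-1$ to a gap $p\equiv r\pmod e$.

\begin{thm}\label{T:Schur}\hfill
\begin{enumerate}
\item $d^l_{\mu\mu}=1$, and $d^l_{\lambda\mu}=0$ unless
$\lambda\trianglelefteq\mu$ and the two partitions have the same $e$-core and
$e$-weight.
\item $f_rP^l(\mu)$ is a sum of vectors $P^l(\nu)$.
\item $P^l(\mu)-P^0(\mu)$ is a sum of vectors $P^0(\nu)$ with $\nu\neq\mu$.
\item $P^0(\mu)=G(\mu)|_{v=1}$.
\end{enumerate}
The sums in \textup{(2)} and \textup{(3)} may be empty or have repeated terms.
\end{thm}

Part (2) holds because $r$-induction preserves projectives, and part (3) is
the existence of the adjustment matrix; see \cite[Chapters 4--6]{Mathas} for
(1)--(3). Part (4) is the theorem of Varagnolo and Vasserot \cite{VV}.

\subsection{The Jantzen sum formula}
Suppose $l>0$. For $n\geq1$, put $\phi(n)=0$ if $e\nmid n$, and otherwise let
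$\phi(n)$ be one more than the $l$-adic valuation of $n/e$. The sum formula
writes the sum of the terms of the Jantzen filtration of $\Delta^\lambda$,
starting from its radical, as a combination of Weyl modules $\Delta^\tau$. We
need only know which $\tau$ can occur.

\begin{thm}[{\cite[Theorem 4.3]{JM1}; see also \cite[\S3]{MS}}]
\label{T:Jantzen}
Suppose $d^l_{\lambda\mu}\neq0$ and $\lambda\neq\mu$. Then $\lambda$ has beads
$b,c$ and gaps $g,h$ with
$$g<b,\qquad g<c,\qquad g+h=b+c,\qquad \phi(b-g)\neq\phi(c-g),$$
such that the partition $\tau$ obtained by moving these two beads to these two
gaps satisfies $d^l_{\tau\mu}\neq0$.
\end{thm}

\section{Setup}

Fix an $e$-core $\kappa$. For $\lambda$ and $\mu$ with $e$-core $\kappa$, put
$$
\delta(\lambda,\mu)=\sum_{j=0}^{e-1}j\,(|\mu^j|-|\lambda^j|),\qquad
C_{\lambda\mu}=\sum\prod_{j=0}^{e-1}
c^{\lambda^j}_{\alpha^j\beta^j}\,c^{\mu^j}_{(\beta^{j-1})'\alpha^j}.
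$$
The last sum is over partitions
$\alpha^0,\dots,\alpha^{e-1},\beta^0,\dots,\beta^{e-2}$, with
$\beta^{-1}=\beta^{e-1}=\emptyset$. Both quantities are taken to be $0$ if
$\lambda$ has a different $e$-core. We set $\mu^e=\emptyset$, and
$d_i=\lfloor(x_i-x_{i-1})/e\rfloor$ for $1\leq i<e$.

\begin{Def}[\cite{Tan}]\label{D:Tan}
A partition $\mu$ with $e$-core $\kappa$ belongs to $\mathcal{P}^*_\kappa$ if
\begin{enumerate}
\item $|\mu^{i-1}|+|\mu^i|+|\mu^{i+1}|\leq d_i+1$ for $1\leq i<e$, and
\item for all $1\leq i<j<e$ with $|\mu^{i-1}|+|\mu^i|=d_i+1$ and
$|\mu^j|+|\mu^{j+1}|=d_j+1$, some $d_k$ with $i<k<j$ is positive.
\end{enumerate}
\end{Def}

These are the definitions of \cite{Tan}, with the runner called $i$ there
renamed $\pi(i)$. Indeed, the order $\prec$ of that paper compares runners by
their least gaps.

We use only the following consequence of Definition \ref{D:Tan}. For
$0\leq i<j<e$, let $m_{ij}(\mu)$ be the sum of $|\mu^r|$ over the \emph{set}
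of indices $\{i,i+1,j,j+1\}$. Call $\mu$ \emph{admissible} if
\begin{equation}\label{E:adm}
x_j-x_i>(m_{ij}(\mu)-1)e\qquad\text{for all }0\leq i<j<e.
\end{equation}

\begin{lem}\label{L:adm}
Every $\mu\in\mathcal{P}^*_\kappa$ is admissible.
\end{lem}

\begin{proof}
Since $x_r-x_{r-1}>d_re$ for each $r$, it is enough to show that
$m_{ij}(\mu)\leq1+d_{i+1}+\dots+d_j$. For $j=i+1$ this is condition (1). For
$j>i+1$, add the inequalities $|\mu^i|+|\mu^{i+1}|\leq d_{i+1}+1$ and
$|\mu^j|+|\mu^{j+1}|\leq d_j+1$. This suffices unless both are equalities, and
in that case condition (2) supplies a positive $d_k$ with $i+1<k<j$.
\end{proof}

Following \cite{LM}, identify the span in $\mathcal{F}$ of the partitions with
$e$-core $\kappa$ with the $\mathbb{C}(v)$-algebra of functions symmetric in
each of $e$ alphabets $X_0,\dots,X_{e-1}$, by
$\lambda=\prod_js_{\lambda^j}(X_j)$. Let $X_{-1}$ be the empty alphabet.
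Define homomorphisms $\eta_j$ from the ring of symmetric functions to this
algebra by their values on power sums, and use them to define $H(\mu)$:
$$
\eta_j(p_k)=p_k(X_j)-(-v)^kp_k(X_{j-1}),\qquad
H(\mu)=\prod_{j=0}^{e-1}\eta_j(s_{\mu^j}).
$$
The coproduct formula for Schur functions and the involution $\omega$
\cite[I.(5.9), I.(3.8)]{Mac} give
$$
\eta_j(s_\gamma)=\sum_{\alpha,\beta}v^{|\beta|}\,c^\gamma_{\beta'\alpha}\,
s_\alpha(X_j)s_\beta(X_{j-1}).
$$
Multiplying out, and noting that
$\sum_jj(|\beta^{j-1}|-|\beta^j|)=\sum_j|\beta^j|$, we get
\begin{equation}\label{E:H}
H(\mu)=\sum_\lambda C_{\lambda\mu}v^{\delta(\lambda,\mu)}\lambda.
\end{equation}
Let $w$ be the $e$-weight of $\mu$. The same expansion shows that $H(\mu)$
involves only partitions of $e$-weight $w$, that its coefficients lie in
$\mathbb{Z}[v]$ and have degree at most $w$, and that $H(\mu)|_{v=0}=\mu$.

Call $\lambda$ \emph{separated} if, whenever $i<j$, every bead on runner $i$
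is less than every gap on runner $j$. The next estimate is a form of the one
in \cite[\S3]{Tan}.

\begin{lem}\label{L:sep}
Let $\lambda$ occur in $H(\mu)$. If $b$ is a bead of $\lambda$ on runner $i$
and $g$ is a gap of $\lambda$ on runner $j>i$, then
$$g-b\geq x_j-x_i-(m_{ij}(\mu)-1)e.$$
In particular, if $\mu$ is admissible, then every partition occurring in
$H(\mu)$, including $\mu$, is separated.
\end{lem}

\begin{proof}
Only the factors of $H(\mu)$ with index in $\{i,i+1,j,j+1\}$ involve $X_i$ or
$X_j$, so $|\lambda^i|+|\lambda^j|\leq m_{ij}(\mu)$. Now apply
\eqref{E:range}.
\end{proof}

By Lemma \ref{L:adm}, the following contains the main theorem of \cite{Tan}.

\begin{thm}\label{T:main}
Let $\mu$ be an admissible partition with $e$-core $\kappa$, for instance any
element of $\mathcal{P}^*_\kappa$. Then, for every $\lambda\in\mathcal{P}$,
\begin{enumerate}
\item $d_{\lambda\mu}(v)=C_{\lambda\mu}v^{\delta(\lambda,\mu)}$;
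\item $d^l_{\lambda\mu}=C_{\lambda\mu}$ whenever $l>\max_j|\mu^j|$.
\end{enumerate}
\end{thm}

\begin{rem}
Admissibility is slightly weaker than Tan's hypothesis. For $e=4$ and
$\kappa=(3,1,1)$ we have $(x_0,\dots,x_3)=(-3,0,3,6)$. The partition
$(7,1^6)$, with quotient $((1),\emptyset,\emptyset,(1))$, is admissible, but
it violates Definition \ref{D:Tan}(2) for $(i,j)=(1,2)$.
\end{rem}

\section{Canonical basis}

By \eqref{E:H}, part (1) of Theorem \ref{T:main} asserts that
$G(\mu)=H(\mu)$. We recognise $G(\mu)$ by the following criterion.

\begin{lem}\label{L:criterion}
Let $z\in V$ be a combination of partitions of $e$-core $\kappa$ and
$e$-weight $w$, with coefficients in $\mathbb{Z}[v]$ of degree at most $w$. If
$z|_{v=0}=\mu$, then $z=G(\mu)$.
\end{lem}

\begin{proof}
By unitriangularity $z=\sum_\nu c_\nu(v)G(\nu)$, where
$c_\nu(v)\in\mathbb{Z}[v]$ and the $\nu$ have $e$-weight $w$. As $z\in V$,
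only $e$-regular $\nu$ occur. Let $n$ be the largest degree of the $c_\nu(v)$,
and let $a_\nu$ be the coefficient of $v^n$ in $c_\nu(v)$. By Theorem
\ref{T:degree}, the coefficient of $v^{n+w}$ in $z$ is
$\sum_\nu a_\nu(\nu^*)'$. This is nonzero, since the partitions $(\nu^*)'$ are
distinct. So $n=0$, that is, each $c_\nu(v)$ is a constant. Putting $v=0$
gives $\sum_\nu c_\nu\nu=\mu$, whence $z=G(\mu)$.
\end{proof}

\begin{prop}\label{P:basic}
If $\mu$ is admissible and $\mu^0=\emptyset$, then $H(\mu)\in V$.
\end{prop}

\begin{proof}
Let $\lambda$ be separated, and remove a rim $e$-hook by moving a bead $b$ on
runner $j$ to the gap $b-e$. Every other runner $i$ has one position between
$b-e$ and $b$. That position is a bead if $i>j$, being less than the bead $b$,
and a gap if $i<j$, being greater than the gap $b-e$. So the leg length is
$e-1-j$. The new partition is again separated, because a bead has decreased
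and a gap has increased. Therefore every horizontal ribbon strip $\lambda/\nu$
has spin $\sum_j(e-1-j)|\lambda^j/\nu^j|$.

Let $\theta$ be the algebra homomorphism which adjoins the letter
$t_j=(-v)^{j+1-e}$ to $X_j$, for each $0\leq j<e$. Recall that
$s_\gamma(X,t)=\sum_\alpha t^{|\gamma/\alpha|}s_\alpha(X)$, summed over
horizontal strips $\gamma/\alpha$. The previous paragraph thus says that
$\sum_{k\geq0}U_k\lambda=\theta(\lambda)$ for separated $\lambda$. By Lemma
\ref{L:sep},
$$\sum_{k\geq0}U_kH(\mu)=\theta(H(\mu)).$$
For $j\geq1$ we have $t_j=-vt_{j-1}$, and so
$$\theta(\eta_j(p_k))=\eta_j(p_k)+t_j^k-(-vt_{j-1})^k=\eta_j(p_k).$$
As $\mu^0=\emptyset$, it follows that $\theta$ fixes $H(\mu)$. Since $U_k$
lowers the $e$-weight by $k$, we get $U_kH(\mu)=0$ for all $k\geq1$, and
Theorem \ref{T:kernel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
If $\mu^0=\emptyset$, combine Proposition \ref{P:basic} with Lemma
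\ref{L:criterion}.

In general, we may assume that $\lambda$ has the same $e$-core and $e$-weight
as $\mu$, since otherwise both sides vanish. Form $\lambda^+$ and $\mu^+$ as
in Theorem \ref{T:runner}, with $R$ large. The new runner becomes runner $0$,
so the quotients are $(\emptyset,\lambda^0,\dots,\lambda^{e-1})$ and
$(\emptyset,\mu^0,\dots,\mu^{e-1})$.

The partition $\mu^+$ is admissible. For two old runners, \eqref{E:adm} says
that $x_j$ comes after the position reached by shifting $x_i$ through
$m_{ij}(\mu)-1$ rows, and the insertion does not affect this. The inequalities
involving the new runner hold because $R$ is large.

By the case already proved, for $e+1$, and Theorem \ref{T:runner},
$d_{\lambda\mu}(v)$ is the coefficient of $\lambda^+$ in $H(\mu^+)$. Making
the new alphabet empty turns $H(\mu^+)$ into $H(\mu)$, so this is the
coefficient of $\lambda$ in $H(\mu)$.
\end{proof}

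\begin{eg*}
Let $e=2$ and $\mu=(5)$, with core $(1)$ and quotient $(\emptyset,(2))$. Then
$H(\mu)=(5)+v(3,1^2)+v^2(1^5)$, and
$$
U_1H(\mu)=(3)+v\bigl((1^3)-v^{-1}(3)\bigr)-v(1^3)=0,\qquad
U_2H(\mu)=(1)-(1)=0.
$$
So $H(\mu)\in V$. As its degree does not exceed $w=2$, it equals $G(\mu)$.
\end{eg*}

\section{$q$-Schur algebras}

Write $\lambda\approx\mu$ if both partitions have $e$-core $\kappa$ and
$|\lambda^j|=|\mu^j|$ for all $j$. The hypotheses of Theorem \ref{T:main}(2)
depend only on the $\approx$-class of $\mu$.

\begin{prop}\label{P:diag}
Let $\mu$ be admissible, let $l>\max_j|\mu^j|$, and suppose
$d^l_{\lambda\mu}\neq0$. If $\lambda\approx\mu$, or if $\mu^j=\emptyset$ for
all $j\geq1$, then $\lambda=\mu$.
\end{prop}

\begin{proof}
For $0\leq i<e$, put $t=\max_{k\leq i}\bigl(x_k+(|\mu^k|-1)e\bigr)$ and
$$
N_i(\sigma)=\sum_{p\text{ a bead of }\sigma}\max(p-t,0)
=\max_{n\geq0}\sum_{r=1}^n(\sigma_r-r-t).
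$$
The second expression shows that $N_i$ is weakly increasing for the dominance
order. By \eqref{E:adm}, $t<x_j-|\mu^j|e$ for all $j>i$. Any
$\sigma\approx\mu$ is obtained from $\kappa$ by moves $p\mapsto p+e$. By
\eqref{E:range}, the moves on runners $k\leq i$ involve only positions
$\leq t$, and the others only positions $>t$. Hence
\begin{equation}\label{E:N}
N_i(\sigma)=N_i(\kappa)+e\sum_{j>i}|\mu^j|
\qquad\text{for all }\sigma\approx\mu.
\end{equation}

Suppose $\lambda\approx\mu$ and $\lambda\neq\mu$, and take $b,c,g,h$ and
$\tau$ from Theorem \ref{T:Jantzen}. By symmetry we may assume that $e$
divides $b-g$. Then $b,g$ lie on a runner $i$, and $c,h$ lie on a runner $j$.
As $\lambda$ is admissible, it is separated, so $g<c$ gives $i\leq j$. If
$i=j$, then $(b-g)/e$ and $(c-g)/e$ are hook lengths of $\lambda^i$, hence
less than $l$, and we would have $\phi(b-g)=\phi(c-g)=1$. So $i<j$. With $t$
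defined for this $i$, we have $g<b\leq t$ and $h>\max(c,t)$. Thus
$N_i(\tau)>N_i(\lambda)=N_i(\mu)$, contradicting $\tau\trianglelefteq\mu$.

Now suppose $\mu^j=\emptyset$ for all $j\geq1$, and take $i=0$. Then
$N_0(\lambda)\leq N_0(\mu)=N_0(\kappa)$ by \eqref{E:N}. Among the moves
leading from $\kappa$ to $\lambda$, none decreases $N_0$, while the first move
on a runner $j\geq1$ would end at $x_j>t$ and so increase it. All the moves
are therefore on runner $0$. So $\lambda\approx\mu$, and the previous case
applies.
\end{proof}

Let $1\leq a<e$. On the runner of residue $r$, the operator $f_r$ brings a
bead in and $f_{r+1}$ takes a bead out. Let $F_a$ be a product of all $e$
operators $f_r$, each used once, in an order such that
\begin{center}
`out' precedes `in' on runners $j\geq a$, and `in' precedes `out' on runners
$j<a$.
\end{center}
Such an order exists: the requirements orient the edges of an $e$-cycle, and
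not all in the same direction. This is the case $k=1$, $v=1$ of the operator
$F_{a,k}$ of \cite{CT,Tan}, adapted to an arbitrary core.

\begin{lem}\label{L:hook}
Let $\mu$ be admissible, let $1\leq a<e$, and let $\tau$ be obtained from
$\mu$ by removing a node from the component $\mu^a$ of its $e$-quotient. If
$\lambda$ occurs in $H(\tau)$, then
$$F_a\lambda=\bigl(p_1(X_a)+p_1(X_{a-1})\bigr)\lambda.$$
\end{lem}

\begin{proof}
All beads and gaps below are those of $\lambda$. Let $\psi(j)$ be the integer
in the interval $[a-2,a+1]$ nearest to $j$. We claim that, for a bead $b$ on
runner $i$ and a gap $g$ on runner $j$,
\begin{equation}\label{E:margin}
\psi(i)<\psi(j)\quad\Longrightarrow\quad g>b+e.
\end{equation}
If $i$ or $j$ lies in $\{a-1,a\}$, then $m_{ij}(\tau)=m_{ij}(\mu)-1$, and the
claim follows from Lemma \ref{L:sep} and \eqref{E:adm}. Otherwise $i<a-1$ and
$j>a$. Let $y$ be the least gap on runner $a$, so that $y-e$ is a bead. The
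case just treated gives $g>y>b+e$.

A term of $F_a\lambda$ is specified by the position $u_j$ which a bead leaves
and the position $y_j$ at which a bead arrives, on each runner $j$; every
$u_j+1$ is one of the $y_k$. Call runner $j$ \emph{active} if $u_j\neq y_j$.
By the choice of order, the moves are possible if and only if
\begin{itemize}
\item on each active runner, $u_j$ is a bead and $y_j$ is a gap;
\item on each inactive runner, $u_j=y_j$ is a bead if $j\geq a$ and a gap if
$j<a$.
\end{itemize}
In particular, $u_a$ is always a bead and $y_{a-1}$ is always a gap. Since
$\sum_j(y_j-u_j)=e$, some runner is active.

Read the runners cyclically in the order of their residues. If we pass from
runner $i$ to runner $j$ in at most $e$ steps, meeting only inactive runners
in between, then $y_j\leq u_i+e$. So, by \eqref{E:margin}, $\psi$ cannot
increase from one active runner to the next. As we are going round a cycle, it
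takes a single value $c$ on the active runners. The same argument gives
$c\leq a$ on passing from runner $a$ to the next active runner, and
$c\geq a-1$ on passing to runner $a-1$ from the preceding active runner. Hence
runner $c\in\{a-1,a\}$ is the only active one, and $y_c=u_c+e$.

Conversely, let $u$ be a bead on runner $c\in\{a-1,a\}$ such that $u+e$ is a
gap. Taking $u_c=u$, with all other runners inactive, determines every $u_j$
and $y_j$. By \eqref{E:margin}, the position between $u$ and $u+e$ on runner
$j$ is a bead if $j>c$ and a gap if $j<c$, so the moves are possible. Thus
$F_a\lambda$ is the sum of the partitions obtained by adding a node to
$\lambda^a$ or to $\lambda^{a-1}$, each taken once. The lemma follows from
Pieri's rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
By part (1) and Theorem \ref{T:Schur}(4), $P^0(\sigma)=H(\sigma)|_{v=1}$ for
every admissible $\sigma$. So we must show that $P^l(\mu)=P^0(\mu)$, and we
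use induction on the $e$-weight. If $\mu^j=\emptyset$ for all $j\geq1$, then
$P^l(\mu)=\mu=H(\mu)$ by Proposition \ref{P:diag}.

Otherwise, choose $a$ and $\tau$ as in Lemma \ref{L:hook}. Then $\tau$ is
admissible, and $P^l(\tau)=H(\tau)|_{v=1}$ by induction. Let $S$ be the set of
partitions obtained from $\tau$ by adding a node to $\tau^a$. It contains
$\mu$ and lies in the $\approx$-class of $\mu$. By Lemma \ref{L:hook} and
Pieri's rule,
$$
F_aP^l(\tau)=\bigl(\eta_a(p_1)H(\tau)\bigr)\big|_{v=1}
=\sum_{\sigma\in S}P^0(\sigma).
$$
By Theorem \ref{T:Schur}(2) and (3), the left side is a sum of vectors
$P^l(\rho)$, each of which is $P^0(\rho)$ plus a sum of vectors $P^0(\nu)$
with $\nu\neq\rho$. The vectors $P^0(\nu)$ are linearly independent and
nothing cancels, so all these $\rho$ and $\nu$ lie in $S$. But if $P^0(\nu)$
occurs in $P^l(\rho)$, then $d^l_{\nu\rho}\neq0$, which Proposition
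\ref{P:diag} forbids for distinct $\nu,\rho\in S$. Hence
$P^l(\rho)=P^0(\rho)$ for every summand. Since $P^0(\mu)$ occurs on the right,
one of the $\rho$ is $\mu$.
\end{proof}

\end{document}
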